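\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fii}{\mathfrak i}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fv}{\mathfrak v}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bs}{\backslash}
\newcommand{\one}{\mathbf 1}
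\newcommand{\wt}{\widetilde}
\newcommand{\htau}{\widehat\tau}
\newcommand{\unip}{\mathrm{unip}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\title{The Fine Geometric Expansion for All Galois Symmetric Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E/F$ be a quadratic extension of number fields and let $G$ be any connected reductive $F$-group. We prove that the truncated geometric side of the relative trace formula for $G\subset\Res_{E/F}G_E$ converges and is polynomial in the truncation parameter. We expand each of its terms into weighted orbital integrals on the symmetric space. The coefficients are Arthur's global unipotent coefficients for the descendants. For quasi-split $G$ we also express the regular unipotent term through Tate integrals. This extends theorems of Mahendraker from $\SL_2$ to all Galois pairs, with no condition on split ranks.
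\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Motivation}

Let $E/F$ be a quadratic extension of number fields and $G$ a connected reductive $F$-group. Put $\wt G=\Res_{E/F}G_E$, let $\theta$ be its Galois involution, and let
\[
X=\{x\in\wt G: x\theta(x)=1\}\simeq\wt G/G .
\]
The relative trace formula (RTF) for periods over $G$ regularizes the integral over $[G]^1$ of $\sum_{\gamma\in X(F)}f(x^{-1}\gamma x)$, where $f\in C_c^\infty(X(\A))$. To stabilize such a formula, or to compare it with another, one wants every geometric term expressed through local distributions.

Mahendraker \cite{M} did this for $G=\SL_2$. That paper, where our $(\wt G,G)$ is written $(G,G')$, defines truncated kernels when the two groups have the same split rank. It derives a coarse identity on the assumption that both sides converge. For $\SL_2$ it proves geometric convergence and evaluates every geometric term \cite[Theorems B and C]{M}.

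We know of no fine geometric expansion for Galois pairs of higher rank. The nearest global result is due to Chaudouard and Li \cite{CL}. For the Guo--Jacquet spaces they prove convergence, evaluate the regular semisimple terms, and reduce the other terms to nilpotent ones. For Galois pairs, Chaudouard \cite{C2} gives a spectral expansion when $G=\GL_n$, and Delorme, Harinck and Souaifi \cite{DHS} treat the geometric side of a local formula.

\subsection{What is Proved?}

We establish the geometric side for every $G$, every geometric datum and every $f\in C_c^\infty(X(\A))$. Part 1 proves convergence. Part 2 reduces each term to unipotent terms of Arthur's trace formula. Part 3 gives the fine expansion. We do not treat the spectral side.

The plan is the one Arthur used for groups \cite{A78,A86,A88}. His theorems on unipotent terms are quoted in Section 1, and the remaining steps are proved here for $X$. The link between the two settings is a twisted exponential map, which takes the place of the Cayley transform in \cite{M}.

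\subsection{Convergence}

Write $E=F(\jmath)$ with $\theta(\jmath)=-\jmath$, and put $e(Y)=\exp(\jmath Y)$. For semisimple $\sigma\in X(F)$, let $G_\sigma^+$ be its stabilizer in $G$ and $G_\sigma$ the identity component. Each $\gamma\in X(F)$ has a Jordan decomposition $\gamma=\sigma e(Y)$ with $Y\in\fg_\sigma(F)$ nilpotent. A \emph{geometric datum} $\fo$ is the set of all $\gamma$ whose semisimple part lies in a given $G(F)$-class. The data of \cite{M} are disjoint unions of ours.

For a subgroup $Q\subset G$ put $X_Q=X\cap\Res_{E/F}Q_E$. If $P=MN$ is a standard parabolic subgroup of $G$, the fibres $X_{P,\eta}$ of $X_P\to X_M$ are affine spaces. Define
\begin{align*}
k_{P,\fo}(x)&=\sum_{\eta\in X_M(F)\cap\fo}\int_{X_{P,\eta}(\A)}f(x^{-1}zx)\,dz,\\
k^T_\fo(x)&=\sum_{P\supset P_0}\varepsilon_P^G\sum_{\delta\in P(F)\bs G(F)}\htau_P(H_P(\delta x)-T)\,k_{P,\fo}(\delta x).
\end{align*}
The fibre $X_{P,\eta}$ is the $\theta$-twisted orbit of $\eta$ under $\Res_{E/F}N_E$. So these are the kernels of \cite{M} when the split ranks agree.

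\begin{introthm}\label{A}
Let $C\subset X(\A)$ be compact and $\supp f\subset C$. Then $k_\fo^T=0$ outside a finite set of data depending only on $C$. If $T$ is large in terms of $C$, then $k^T_\fo$ is absolutely integrable over $[G]^1$. Its integral is a polynomial $J_\fo^T(f)$ in $T$.
\end{introthm}

In particular, the geometric convergence hypothesis of \cite[Theorem A]{M} always holds. We set $J_\fo=J_\fo^{T_0}$, where $T_0$ is Arthur's distinguished point. For $\SL_2$ with the usual choices, $T_0=0$.

\subsection{Descent}

Fix a semisimple $\sigma\in\fo$. Put $I=G_\sigma$ and $\iota=[G_\sigma^+(F):I(F)]$. Let $M_*$ be the centralizer in $G$ of a maximal split torus of $I$. After conjugating $\sigma$ we may assume $M_*\supset M_0$. The group $I_0=M_*\cap I$ is a minimal Levi subgroup of $I$. For a finite set $S$ of places, $\one^S$ denotes the characteristic function of the integral points outside $S$.

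\begin{introthm}\label{B}
There is a finite set of places $S_\sigma$ such that, for $S\supset S_\sigma$ and $f=f_S\otimes\one^S$,
\[
J^T_\fo(f)=\frac1\iota\sum_{R\in\cF^I(I_0)}\frac{|W^{M_R}|}{|W^I|}\,J^{M_R}_\unip(\Phi_R^T\otimes\one^S).
\]
Here $J_\unip^{M_R}$ is the unipotent term of Arthur's trace formula for $M_R$. The function $\Phi^T_R\in C_c^\infty(M_R(F_S))$ is given by \eqref{Phi}, and is polynomial in $T$ of degree at most $\dim\fa_{M_*}^G$.
\end{introthm}

\subsection{The Fine Geometric Expansion}

Let $\cL_\sigma$ be the set of Levi subgroups $M\supset M_*$ in which $\sigma$ is elliptic, meaning that $A_{M_\sigma}=A_M$. Let $\cN_S(\fm_\sigma)$ be a set of representatives for the nilpotent elements of $\fm_\sigma(F)$ modulo $M_\sigma(F_S)$-conjugacy. It is finite. In Section 5 we define weighted orbital integrals $J_M(\gamma,f_S)$ on $X(F_S)$ as limits of convergent integrals with Arthur's weights.

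\begin{introthm}[Fine Geometric Expansion]\label{C}
For $S\supset S_\sigma$ and $f=f_S\otimes\one^S$,
\[
J_\fo(f)=\frac1\iota\sum_{M\in\cL_\sigma}\frac{|W^{M_\sigma}|}{|W^{I}|}\sum_{Y\in\cN_S(\fm_\sigma)}a^{M_\sigma}(S,\exp Y)\,J_M(\sigma e(Y),f_S),
\]
where the $a^{M_\sigma}(S,u)$ are Arthur's global unipotent coefficients for the group $M_\sigma$. If $I\subset M_*$, for instance if $\sigma$ is regular, then
\[
J_\fo(f)=\frac{\vol([I]^1)}{\iota}\int_{I(\A)\bs G(\A)}f(x^{-1}\sigma x)\,v_{M_*}(x)\,dx .
\]
\end{introthm}

By Theorem \ref{A}, one set $S$ serves for all the data that contribute for a given support. The whole geometric side is thus a finite linear combination of local distributions, and no new global constants occur.

Arthur's coefficients are not known explicitly for all groups, and we do not compute them in general. For $G=\GL_n$, all those that occur are covered by recent work of Chaudouard \cite{C3}; see Remark \ref{gln}. For the regular orbit there is a closed formula, which generalizes \cite[Theorem C(3)]{M}. Its notation is explained in Section 6.

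\begin{introthm}\label{D}
Let $G$ be quasi-split. The contribution of the regular unipotent elements of $X(F)$ is
\[
J^T_\reg(f)=\frac1{|W^G|}\lim_{\lambda\to0}\sum_{s\in W^G}\frac{\widehat\vartheta(s\lambda)}{\vartheta(s\lambda)}\,\cZ(f,s\lambda)\,e^{(s\lambda)(T)} .
\]
Here $\vartheta$ and $\widehat\vartheta$ are products of linear forms, and $\cZ(f,\lambda)$ is a finite sum of Tate integrals in $|\Delta_0|$ variables.
\end{introthm}

For Arthur's trace formula, expressions of this kind were studied by Hoffmann \cite{H} and, for $\GL_n$, by Chaudouard \cite{C1}. We give a direct proof.

\part{Convergence}

\section{Notation and Conventions}

\subsection{Notation}

We follow \cite{A05}. Subgroups are defined over $F$. Fix a minimal parabolic subgroup $P_0=M_0N_0$ and a maximal compact subgroup $K\subset G(\A)$ admissible relative to $M_0$. The sets $\cP(M),\cF(M),\cL(M)$ have their usual meaning, and a superscript indicates another ambient group. We write $W^M$ for the relative Weyl group of $M$, $\varepsilon_P^Q=(-1)^{\dim\fa_P^Q}$, and $\cN(\fm)$ for the nilpotent elements of $\fm(F)$. We identify $[G]^1$ with $A_G^\infty G(F)\bs G(\A)$. We call $T$ \emph{large} if $\min_{\alpha\in\Delta_0}\alpha(T)$ is large.

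Let $T_0$ be the point of \cite[Lemma 1.1]{A81}. Suppose that $P\in\cF(M_0)$ and that $sP$ is standard, where $s\in W^G$ is represented by $w_s\in G(F)$. Let $T_P$ be the projection to $\fa_P$ of $T_0+s^{-1}(T-T_0)$. Then
\begin{equation}\label{TP}
\htau_{sP}(H_{sP}(w_sx)-T)=\htau_P(H_P(x)-T_P).
\end{equation}

\subsection{Measures}

An $F$-automorphism of affine space has constant Jacobian in $F^\times$. By the product formula, the adelic points of any $F$-variety isomorphic to affine space therefore carry a canonical measure, preserved by all $F$-isomorphisms. We normalize it so that $F^n\subset\A^n$ has covolume one, and use it for unipotent groups and for the fibres $X_{P,\eta}$.

The spaces $\fa_M^L$ get their measures from a $W^G$-invariant norm. Maximal compact subgroups have volume one. Haar measures on reductive adelic groups are arbitrary. They induce measures on $F_S$-points by giving volume one to the integral points outside $S$.

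\subsection{Results of Arthur}

The following hold for every connected reductive group. We will also apply them to $I$ and its Levi subgroups.

\smallskip
\noindent\textbf{(A1)} \cite[\S6]{A78}. The characteristic function $F^P(x,T)$ of the truncated Siegel set is right $K$-invariant. It is left invariant under $A_P^\infty N_P(\A)M_P(F)$, and has compact support modulo this group. For large $T$,
\begin{equation}\label{part}
\sum_{P_0\subset P_1\subset P}\ \sum_{\delta\in P_1(F)\bs P(F)}F^{P_1}(\delta x,T)\,\tau_{P_1}^P(H_0(\delta x)-T)=1 .
\end{equation}
There are characteristic functions $\varsigma_{P_1}^{P_2}$ on $\fa_{P_1}^G$ with $\tau_{P_1}^P\htau_P=\sum_{P_2\supset P}\varsigma_{P_1}^{P_2}$. They vanish when $P_1=P_2\neq G$. Where $\varsigma_{P_1}^{P_2}(H)=1$, each $\alpha\in\Delta_{P_1}^{P_2}$ is positive on $H$, and $\|H\|\ll\sum_{\alpha\in\Delta_{P_1}^{P_2}}\alpha(H)$.

\smallskip
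\noindent\textbf{(A2)} \cite[\S\S2, 6]{A81}. There are bounded functions $\Gamma'_Q(H,U)$ on $\fa_Q^G\times\fa_Q^G$, compactly supported in $H$ locally uniformly in $U$, such that
\begin{equation}\label{gamma}
\varepsilon_P^G\htau_P(H-U)=\sum_{Q\supset P}\varepsilon_P^Q\htau_P^Q(H)\,\Gamma'_Q(H,U).
\end{equation}
The integral $p_Q(U)=\int_{\fa_Q^G}\Gamma_Q'(H,U)\,dH$ is a polynomial of degree $\dim\fa_Q^G$. For orthogonal families $\mathcal H$ and $\mathcal U=(U_P)$ indexed by $\cP(L)$,
\begin{equation}\label{product}
v_L(\mathcal H+\mathcal U)=\sum_{Q\in\cF(L)}v_L^Q(\mathcal H)\,p_Q(U_Q).
\end{equation}
Here $v_L$ and $v_L^Q$ are the values of the associated $(G,L)$-families. For positive families they are volumes of convex hulls in $\fa_L^G$ and $\fa_L^Q$. The weight $v_L(x)$ is attached to the family $(-H_P(x))$.

\smallskip
\noindent\textbf{(A3)} Let $\phi\in C_c^\infty(G(\A))$. Arthur's unipotent kernels are
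\begin{equation}\label{unipker}
\sum_{Y\in\cN(\fm_P)}\int_{\fn_P(\A)}\phi(x^{-1}\exp(Y+Z)x)\,dZ .
\end{equation}
For large $T$ their truncation is absolutely integrable, uniformly for $\phi$ in a bounded subset of $C_c^\infty(G(\A))$ \cite[Theorem 7.1]{A78}. The integral $J_\unip^{G,T}(\phi)$ is a polynomial in $T$. Its value $J^G_\unip(\phi)$ at $T_0$ is independent of $P_0$ \cite[\S2]{A81}. If $S$ contains the infinite places, there are constants $a^M(S,u)$, independent of the ambient group, with $a^M(S,1)=\vol([M]^1)$ and
\[
J^G_\unip(\phi_S\otimes\one^S)=\sum_{M\in\cL(M_0)}\frac{|W^M|}{|W^G|}\sum_{Y\in\cN_S(\fm)}a^M(S,\exp Y)\,J_M^G(\exp Y,\phi_S).
\]
See \cite[Theorem 8.1]{A85} and \cite[Theorem 19.1]{A05}.

\smallskip
\noindent\textbf{(A4)} \cite[\S2 and Theorem 5.2]{A88}. Let $u\in M(F_S)$ be unipotent, let $a\in A_M(F_S)$ be in general position, and let $L\in\cL(M)$. Then
\[
J^G_L(au,\phi_S)=|D^G(a)|_S^{1/2}\int_{M_u(F_S)\bs G(F_S)}\phi_S(x^{-1}aux)\,v_L(x)\,dx
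\]
converges absolutely. There are functions $r_M^L(u,a)$, independent of $G$, for which the following limit exists. It defines the local terms in (A3):
\[
J_M^G(u,\phi_S)=\lim_{a\to1}\sum_{L\in\cL(M)}r_M^L(u,a)\,J_L^G(au,\phi_S).
\]

\section{The Geometry of Galois Symmetric Spaces}

Over $E$, the group $\wt G$ becomes $G\times G$ and $\theta$ exchanges the factors. The first projection then identifies $X$ with $G$, and $X_Q$ with $Q$, equivariantly for conjugation. So semisimple points have closed orbits and reductive stabilizers. If $\gamma=\sigma u$ is the Jordan decomposition in $G(E)$ of $\gamma\in X(F)$, then uniqueness gives $\theta(\sigma)=\sigma^{-1}$ and $\theta(\log u)=-\log u$. This is the decomposition $\gamma=\sigma e(Y)$ used above.

\subsection{Parabolic Fibres}

\begin{lemma}\label{fibre}
Let $P=MN$ be parabolic and $\eta=\sigma e(Y)\in X_M(F)$.
\begin{enumerate}
\item There is an $A_M$-stable $F$-form $\fv_\eta$ of $\fn\otimes E$ such that $X_{P,\eta}=\eta\exp(\fv_\eta)$.
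\item Put $N_\sigma=N\cap G_\sigma$, and let $N'\subset N$ be the image of an $F$-section of $N\to N_\sigma\bs N$. Then
\[
\fn_\sigma\times N'\to X_{P,\eta},\qquad (Z,n)\mapsto n^{-1}\sigma e(Y+Z)n
\]
is an isomorphism of $F$-varieties.
\end{enumerate}
\end{lemma}

\begin{proof}
For $Z\in\fn\otimes E$ we have $\eta\exp(Z)\,\theta(\eta\exp Z)=\exp(\Ad(\eta)Z)\exp(\theta Z)$. So the fibre corresponds to the fixed points of $Z\mapsto-\Ad(\eta^{-1})\theta Z$. This is a conjugate-linear involution commuting with $A_M$, which proves (1).

Over $E$, the map in (2) is the conjugation map $\eta N_\sigma\times N'\to\eta N$. Filter $N$ by an $M$-stable central series. Each graded piece is the sum of its $\sigma$-invariants and a complement on which $1-\Ad(\eta^{-1})$ is invertible. Conjugating one step at a time shows that the map is bijective on geometric points, as in \cite[Lemma 2.1]{A78}. A bijective morphism of smooth connected varieties in characteristic zero is an isomorphism.
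\end{proof}

The variety $N'$ is an affine space, so the isomorphism in (2) preserves measures. It also shows that $X_P(F)\cap\fo$ is the preimage of $X_M(F)\cap\fo$. Finally, the semisimple elements of $X_P(F)$ are the $\nu^{-1}\sigma\nu$, with $\sigma\in X_M(F)$ semisimple and $\nu\in N_\sigma(F)\bs N(F)$.

\begin{lemma}\label{para}
Let $\sigma,I,M_*,I_0$ be as in the introduction.
\begin{enumerate}
\item If $\sigma\in X_P(F)$, then $P\cap I$ is parabolic in $I$, with unipotent radical $N_P\cap I$.
\item $P\in\cF(M_*)$ if and only if $\sigma\in X_P(F)$ and $P\cap I\supset I_0$.
\item The map $M\mapsto M_\sigma$ is a bijection $\cL_\sigma\to\cL^I(I_0)$, and $M_*\in\cL_\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{fibre}, $\sigma\in X_M(F)$ for some Levi factor $M$ of $P$. So $P$ is attached to a cocharacter $\lambda$ of $A_M\subset I$, which gives (1). If $P\cap I\supset I_0$, we can conjugate $\lambda$ by $(P\cap I)(F)$ into the maximal split torus $A_{I_0}$. Then $P\supset M_*$. The converse in (2) holds because $\sigma\in X_{M_*}$.

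For $L\in\cL^I(I_0)$ put $M=Z_G(A_L)$. Then $\sigma\in X_M$ and $M_\sigma=L$. Since $A_M$ is a central split torus of $L$ containing $A_L$, it equals $A_L$. This construction inverts the map in (3).
\end{proof}

\subsection{Modified Kernels}

For semisimple $\sigma\in X(F)$ and a parabolic subgroup $R\subset G_\sigma$, put
\[
h_{\sigma,R}(x)=\sum_{Y\in\cN(\fm_R)}\int_{\fn_R(\A)}f(x^{-1}\sigma e(Y+Z)x)\,dZ .
\]
This is independent of the Levi factor of $R$, and is left invariant under $R(F)N_R(\A)$. Following \cite[\S8]{A78}, define
\[
j_{P,\fo}(x)=\sum_{\substack{\sigma\in X_P(F)\cap\fo\\ \text{semisimple}}}h_{\sigma,P\cap G_\sigma}(x).
\]
By Lemma \ref{fibre}, the sum is locally finite and equals
\[
\sum_{\sigma e(Y)\in X_M(F)\cap\fo}\ \sum_{\nu\in N_\sigma(F)\bs N(F)}\int_{\fn_\sigma(\A)}f\big((\nu x)^{-1}\sigma e(Y+Z)\nu x\big)\,dZ .
\]
Integrating over $[N]$ and using the same lemma, we obtain
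\begin{equation}\label{jk}
\int_{[N]}j_{P,\fo}(nx)\,dn=k_{P,\fo}(x).
\end{equation}
Define $j^T_\fo$ like $k_\fo^T$, with $j_{P,\fo}$ in place of $k_{P,\fo}$.

\section{Convergence of the Truncated Geometric RTF}

This section proves the finiteness assertion of Theorem \ref{A} and the following proposition. Polynomiality is proved in Section 4.

\begin{proposition}\label{conv}
For $T$ large in terms of $\supp f$, the functions $k^T_\fo$ and $j^T_\fo$ are absolutely integrable over $[G]^1$ and have the same integral.
\end{proposition}

We first split the kernels according to pairs of parabolic subgroups. We then discard the terms that cannot meet the support of $f$. Poisson summation controls what is left.

\subsection{Step 1: Partition of Unity}

Let $(\kappa_P)$ be any family of left $P(F)$-invariant functions, and form $\kappa^T$ as we formed $k_\fo^T$. By (A1),
\begin{equation}\label{split}
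\kappa^T(x)=\sum_{P_0\subset P_1\subset P_2}\ \sum_{\delta\in P_1(F)\bs G(F)}i_{1,2}(\delta x)\,\kappa_{1,2}(\delta x),
\end{equation}
where
\[
i_{1,2}(x)=F^{P_1}(x,T)\,\varsigma_{P_1}^{P_2}(H_0(x)-T),\qquad \kappa_{1,2}=\sum_{P_1\subset P\subset P_2}\varepsilon_P^G\kappa_P .
\]
We abbreviate $M_{P_1}$ to $M_1$, and so on. It suffices to prove that
\begin{equation}\label{goal}
\int_{P_1(F)\bs G(\A)^1}i_{1,2}(x)\,|\kappa_{1,2}(x)|\,dx<\infty
\end{equation}
for $\kappa_P=k_{P,\fo}$ and for $\kappa_P=j_{P,\fo}$. Indeed, $i_{1,2}$ is left $N_1(\A)$-invariant, and by \eqref{jk} the functions $j_{1,2}$ and $k_{1,2}$ have the same integral along $[N_1]$.

\subsection{Step 2: Reduction to the Smaller Parabolic}

\begin{lemma}\label{support}
Let $C\subset X(\A)$ be compact and let $T$ be large in terms of $C$. Let $P_1\subset P$ be standard, and suppose that $F^{P_1}(x,T)\tau_{P_1}^P(H_0(x)-T)=1$. If $\eta\in X_{M_P}(F)$ and $x^{-1}X_{P,\eta}(\A)x$ meets $C$, then $\eta\in X_{P_1}(F)$.
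\end{lemma}

\begin{proof}
Using the Iwasawa decomposition and projecting to $X_{M_P}$, we may assume $P=G$. After translation by $P_1(F)$ we have $x=pak$, with $p$ in a fixed compact subset of $P_0(\A)$, $a\in A_0^\infty$ and $k\in K$. Put $H=H_0(a)$. Then $\alpha(H)$ is bounded below for $\alpha\in\Delta_0^{P_1}$, and $\varpi(H-T)\le0$ for $\varpi\in\widehat\Delta_0^{P_1}$. Distinct simple roots make obtuse angles, so the hypothesis gives $\alpha(H)>\alpha(T)$ for $\alpha\in\Delta_0\setminus\Delta_0^{P_1}$. Hence $a^{-1}pa$ is bounded, and $a^{-1}\eta a$ lies in a fixed compact subset of $G(\A_E)$.

Let $z$ span the line $\det\fn_1\subset\bigwedge\fg$, whose stabilizer is $P_1$, and let $\mu$ be its weight. The representation generated by $z$ is the sum of this line and of weight spaces of weights $\mu-\beta$, where $\beta$ is a nonempty sum of roots in $\fn_1$. If $\eta\notin P_1(E)$, then $\eta z$ has a nonzero coordinate of such a weight. The same coordinate of $a^{-1}\eta az$ is an idele of $E$ of norm $e^{2\beta(H)}$. So $\beta(H)$ is bounded above in terms of $C$. This is impossible when $T$ is large.
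\end{proof}

\begin{corollary}\label{finite}
There are only finitely many $\fo$ such that $x^{-1}X_{P,\eta}(\A)x$ meets $C$ for some $x$, some standard $P$ and some $\eta\in X_{M_P}(F)\cap\fo$.
\end{corollary}

\begin{proof}
Shrink $P$, conjugate, and replace $\eta$ by its projection, which stays in $\fo$. We may then assume that $\eta\notin X_Q$ for all proper parabolic subgroups $Q\subset M_P$. Fix a large $T$. By \eqref{part}, after translation by $P(F)$ the point $x$ satisfies the hypothesis of Lemma \ref{support} for some $P_1$. The lemma forces $P_1=P$, so $F^P(x,T)=1$. An $M_P(F)$-conjugate of $\eta$ therefore lies in a fixed compact subset of $X_{M_P}(\A)$, and hence in a fixed finite set.
\end{proof}

\subsection{Step 3: Fourier Analysis}

Let $V$ be an $F$-representation of $A_1$ whose weights occur in $\fn_1$. For $P\supset P_1$ write $V=V^P\oplus V_P$, where $V^P$ is the space of $A_P$-invariants and $V_P$ is its stable complement. For $\phi\in C_c^\infty(V(\A))$ and $a\in A_1^\infty$, put
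\[
\Sigma(\phi,a)=\sum_{P_1\subset P\subset P_2}\varepsilon_P^G\sum_{Z'\in V^P(F)}\int_{V_P(\A)}\phi(a^{-1}(Z'+Z))\,dZ .
\]

\begin{lemma}\label{poisson}
Suppose that $\alpha(H_0(a))\geq0$ for all $\alpha\in\Delta_1^2$. Then, uniformly for $\phi$ in a bounded set,
\[
|\Sigma(\phi,a)|\ll|\det(a;V)|\exp\Big(-\sum_{\alpha\in\Delta_1^2}\alpha(H_0(a))\Big).
\]
\end{lemma}

\begin{proof}
By Poisson summation, the term of $P$ is $\varepsilon_P^G|\det(a;V)|\sum_{\zeta\in(V^P)^*(F)}\widehat\phi({}^ta\zeta)$. The alternating sum retains only those $\zeta\in(V^{P_2})^*(F)$ which have, for each $\alpha\in\Delta_1^2$, a nonzero component whose weight involves $\alpha$. The contributing $\zeta$ lie in a fixed lattice. So at the infinite places
\[
\|{}^ta\zeta\|\gg\|\zeta\|\quad\text{and}\quad\|{}^ta\zeta\|\gg e^{\alpha(H_0(a))/[F:\mathbb Q]}\qquad(\alpha\in\Delta_1^2).
\]
The bound follows from the rapid decay of $\widehat\phi$.
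\end{proof}

We now prove \eqref{goal}. Write $x=namk$, with $n\in[N_1]$, $a\in A_1^\infty\cap G(\A)^1$, $m\in[M_1]^1$ and $k\in K$. If $i_{1,2}(x)=1$, then $m$ lies in a compact set, and conjugation by $a^{-1}$ keeps bounded subsets of $(N_1\cap M_2)(\A)$ bounded. We claim that
\begin{equation}\label{est}
\int_{[N_1]}|\kappa_{1,2}(namk)|\,dn\ll\delta_{P_1}(a)\exp\Big(-\sum_{\alpha\in\Delta_1^2}\alpha(H_0(a))\Big).
\end{equation}
The factor $\delta_{P_1}(a)$ cancels against the Haar measure. By the last assertion of (A1), the claim then implies \eqref{goal}.

\emph{The kernel $k$.} The function $k_{1,2}$ is left $N_2(\A)$-invariant. So we may take $n$ in a compact subset of $(N_1\cap M_2)(\A)$, and then $y=a^{-1}namk$ is bounded. By Lemma \ref{support}, only points of $X_{P_1\cap M_P}(F)\cap\fo$ contribute to $k_{P,\fo}(x)$. By Lemma \ref{fibre}, these are the points $\eta\exp Z'$ with $\eta\in X_{M_1}(F)\cap\fo$ and $Z'\in V^P(F)$, where $V=\fv_\eta$ is formed for $P_1$. The fibre of $X_P$ over such a point is $\eta\exp(Z'+V_P)$. Thus
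\[
k_{1,2}(x)=\sum_\eta\Sigma(\phi_{\eta,y},a),\qquad\phi_{\eta,y}(Z)=f(y^{-1}\eta\exp(Z)y).
\]
Since $y$ is bounded, only a fixed finite set of $\eta$ occurs, and the $\phi_{\eta,y}$ form bounded families. As $|\det(a;V)|=\delta_{P_1}(a)$, Lemma \ref{poisson} gives \eqref{est}.

\emph{The kernel $j$.} By Lemma \ref{support}, only terms with $\sigma\in X_{P_1}(F)$ and $Y\in\mathfrak p_1$ contribute to $j_{P,\fo}(x)$. Conjugating $\sigma$ into $X_{M_1}(F)$, we get
\[
j_{1,2}(x)=\sum_{\eta=\sigma e(Y)\in X_{M_1}(F)\cap\fo}\ \sum_{\nu\in N_{1,\sigma}(F)\bs N_1(F)}\Psi_\eta(\nu x).
\]
Here, with $V=\fn_{1,\sigma}$,
\[
\Psi_\eta(x)=\sum_{P_1\subset P\subset P_2}\varepsilon_P^G\sum_{Z'\in V^P(F)}\int_{V_P(\A)}f(x^{-1}\sigma e(Y+Z'+Z)x)\,dZ .
\]
Again only a fixed finite set of $\eta$ occurs. Unfolding, and conjugating the outer variable by $a$, we bound the left side of \eqref{est} by
\[
\sum_\eta|\det(a;\fn_1/V)|\int_{N_{1,\sigma}(\A)\bs N_1(\A)}\int_{[N_{1,\sigma}]}|\Psi_\eta(n'an''mk)|\,dn'\,dn''.
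\]
By Lemma \ref{fibre}(2), the integrand vanishes unless $n''$ lies in a compact set independent of $a$. The function $\Psi_\eta$ is left $N_{2,\sigma}(\A)$-invariant, so we may take $n'$ in a compact subset of $(N_{1,\sigma}\cap M_2)(\A)$. Then $y=a^{-1}n'an''mk$ is bounded. The integrand is $|\Sigma(\phi,a)|$ for $\phi(Z)=f(y^{-1}\sigma e(Y+Z)y)$, and Lemma \ref{poisson} gives \eqref{est}. This proves Proposition \ref{conv}. \qed

\part{Descent}

\section{Descent to Arthur's Unipotent Terms}

We keep $\sigma,I,M_*,I_0$. By Lemma \ref{para}, $\fa_{I_0}=\fa_{M_*}$. The norm on this space is $W^I$-invariant, because elements of $W^I$ are restrictions of elements of $W^G$. Choose a maximal compact subgroup $K'\subset I(\A)$ admissible relative to $I_0$, and let $T_0'$ be its distinguished point. For $R\in\cF^I(I_0)$ put
\[
\cF_R=\{P\in\cF(M_*):P\cap I=R\},\qquad\cF_R^0=\{Q\in\cF_R:\fa_Q=\fa_R\}.
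\]
Write $i\in R(\A)k_R(i)$ with $k_R(i)\in K'$. For $P\in\cF_R$, $i\in I(\A)$ and $y\in G(\A)$, we have
\begin{equation}\label{iwa}
H_P(iy)=H_R(i)_P+H_P(k_R(i)y).
\end{equation}

\subsection{Descent for Test Functions}

\begin{lemma}\label{unram}
For almost all $v$, the following hold for all nilpotent $Y\in\fii(F_v)$ and all $y\in G(F_v)$.
\begin{enumerate}
\item $\sigma e(Y)\in X(\cO_v)\iff Y\in\fii(\cO_v)\iff\exp Y\in I(\cO_v)$.
\item If $y^{-1}\sigma e(Y)y\in X(\cO_v)$, then $y\in I(F_v)G(\cO_v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $\exp$ and $\log$ are polynomial maps on nilpotent and unipotent elements. For (2), embed $\wt G$ in some $\GL_n$ over $F$. There is $q\in F[t]$ such that $q(\sigma u)=\sigma$ for all unipotent $u$ commuting with $\sigma$. So for almost all $v$ the hypothesis gives $y^{-1}\sigma y\in X(\cO_v)$.

The orbit map $I\bs G\to X$ is finite, because the orbit is closed. Hence $Iy\in(I\bs G)(\cO_v)$ for almost all $v$. Since $I$ is connected, Lang's theorem and Hensel's lemma show that $G(\cO_v)$ acts transitively on this set.
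\end{proof}

Let $S_\sigma$ contain the infinite places and the exceptions to Lemma \ref{unram}. Enlarge it so that, outside $S_\sigma$, the following also hold:
\begin{itemize}
\item the groups, actions and Levi decompositions above have good integral models;
\item $K_v=G(\cO_v)$ and $K'_v=I(\cO_v)$;
\item $\jmath^2$ and $D(\sigma)=\det(1-\Ad\sigma;\fg/\fii)$ are units.
\end{itemize}
Here $D(\sigma)\in F^\times$, because $\fg/\fii$ is self-dual and $\theta(\sigma)=\sigma^{-1}$. Fix $S\supset S_\sigma$ and $f=f_S\otimes\one^S$.

Let $\omega\subset\fii(F_S)$ be the preimage of a small compact neighbourhood of the origin in $(\fii/\!/I)(F_S)$. It is invariant and contains all nilpotent elements. The maps $\exp$ and $e$ are defined and proper on $\omega$, and they are diffeomorphisms from its interior onto open subsets of $I(F_S)$ and $X_I(F_S)$. Let $\chi$ be a smooth function on $\fii(F_S)$, pulled back from $(\fii/\!/I)(F_S)$, supported in the interior of $\omega$ and equal to $1$ near $0$.

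Harish-Chandra's compactness lemma \cite[Lemma 2.1]{A88} applies to $\sigma\in\wt G(F_S)$. Moreover $I(F_S)\bs G(F_S)$ is closed in $\wt G_\sigma(F_S)\bs\wt G(F_S)$. So, for small $\omega$, there is a compact set $\Omega\subset I(F_S)\bs G(F_S)$ such that
\begin{equation}\label{HC}
y^{-1}\sigma e(\omega)y\cap\supp f_S\neq\emptyset\ \Longrightarrow\ y\in\Omega .
\end{equation}
Choose $\beta\in C_c(G(F_S))$ with $\beta\ge0$ and $\int_{I(F_S)}\beta(iy)\,di=1$ for $y\in\Omega$. Define $\phi_{R,y}\in C_c^\infty(M_R(F_S))$ by
\[
\phi_{R,y}(\exp Y)=\chi(Y)\int_{\fn_R(F_S)}f_S(y^{-1}\sigma e(Y+Z)y)\,dZ\qquad(Y\in\omega\cap\fm_R(F_S)),
\]
and by zero elsewhere. Here $dZ$ corresponds to the measure $dn$ for which $di=dm\,dn\,dk$ on $I(F_S)=M_R(F_S)N_R(F_S)K'_S$. For $T'\in\fa_{I_0}$ put
\begin{equation}\label{Phi}
\begin{aligned}
w_R^{T,T'}(y)&=\sum_{Q\in\cF_R^0}p_Q\big(T_Q-T'-H_Q(y)\big),\\
\Phi_R^{T,T'}&=\int_{G(F_S)}\int_{K'_S}\beta(y)\,w_R^{T,T'}(ky)\,\phi_{R,ky}\,dk\,dy .
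\end{aligned}
\end{equation}
We omit $T'$ when $T'=T_0'$, and we omit both when also $T=T_0$.

\subsection{A Combinatorial Lemma}

The next lemma is a variant of the identities in \cite[\S4]{A86}.

\begin{lemma}\label{comb}
Let $R\in\cF^I(I_0)$. Suppose that points $U_Q\in\fa_Q$, compatible with the projections, are given for all $Q\in\cF(M_*)$ with $Q\cap I\supset R$. For $H\in\fa_R$ outside a fixed finite union of hyperplanes,
\[
\sum_{P\in\cF_R}\varepsilon_P^G\htau_P(H-U_P)=\sum_{R'\supset R}\varepsilon_R^{R'}\htau_R^{R'}(H)\sum_{Q\in\cF^0_{R'}}\Gamma'_Q(H,U_Q).
\]
\end{lemma}

\begin{proof}
Let $Q\in\cF_{R'}$ with $R'\supset R$. By \eqref{gamma}, it suffices to show that
\begin{equation}\label{inner}
\sum_{P\in\cF_R,\ P\subset Q}\varepsilon_P^Q\htau_P^Q(H)
\end{equation}
equals $\varepsilon_R^{R'}\htau_R^{R'}(H)$ if $\fa_Q=\fa_{R'}$, and vanishes otherwise.

Let $\fc_P^Q\subset\fa_P^Q$ be the open chamber of $P$. A parabolic subgroup defined by a cocharacter meets $I$ in the parabolic subgroup defined by that cocharacter. So the chambers of the $P$ in \eqref{inner} partition the relatively open cone $\fc=\fc_R^{R'}+\fa_{R'}^Q$.

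For any nonempty relatively open polyhedral cone $\fc'$, consider the compactly supported Euler characteristic of $\{\lambda\in\fc':\langle\lambda,H\rangle\ge0\}$. It is $(-1)^{\dim\fc'}$ if $H\geq0$ on $\fc'$. Otherwise it is $0$, because the set is empty or is the disjoint union of two open cells of consecutive dimensions. By additivity,
\[
\sum_P\varepsilon_P^Q\,[H\ge0\text{ on }\fc_P^Q]=(-1)^{\dim\fc}\,[H\ge0\text{ on }\fc].
\]
For generic $H\in\fa_R$, the left side is \eqref{inner}. The right side vanishes if $\fa_{R'}^Q\ne0$, and equals $\varepsilon_R^{R'}\htau_R^{R'}(H)$ otherwise.
\end{proof}

\subsection{Proof of Theorems \ref{A} and \ref{B}}

Let $T$ be large. By Proposition \ref{conv} we may compute with $j^T_\fo$. This kernel is a sum over all parabolic $F$-subgroups $P$, of which finitely many contribute for a given $x$ \cite[Lemma 5.1]{A78}. Interchange this sum with the sum over the semisimple elements of $\fo$. We obtain
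\[
j^T_\fo(x)=\frac1\iota\sum_{\delta\in I(F)\bs G(F)}\psi(\delta x),
\]
where $\psi$ collects the terms belonging to $\sigma$. Fix $R_0\in\cP^I(I_0)$. By Lemma \ref{para} and \eqref{TP},
\[
\psi(x)=\sum_{R\supset R_0}\ \sum_{\delta\in R(F)\bs I(F)}h_{\sigma,R}(\delta x)\sum_{P\in\cF_R}\varepsilon_P^G\htau_P(H_P(\delta x)-T_P).
\]
We must integrate $\psi$ over $A_G^\infty I(F)\bs G(\A)$. The function $\psi$ is right $K^S$-invariant. By Lemma \ref{unram} and \eqref{HC}, it is supported over $\Omega\times I(\A^S)K^S$. So the integral is
\begin{equation}\label{unfold}
\int_{G(F_S)}\beta(y)\int_{A_G^\infty I(F)\bs I(\A)}\psi(iy)\,di\,dy,
\end{equation}
provided that this converges absolutely.

Let $T'$ be large relative to $R_0$. By \eqref{iwa}, we can apply Lemma \ref{comb} with
\[
H=H_R(\delta i)-T',\qquad U_Q=T_Q-T'_Q-H_Q(k_R(\delta i)y).
\]
For $Q\in\cF_{R'}$ we may replace $k_R$ by $k_{R'}$ here. Thus, for almost all $i$,
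\[
\psi(iy)=\sum_{R'\supset R_0}\ \sum_{\delta\in R'(F)\bs I(F)}\gamma_{R'}(\delta i,y)\,\kappa_{R'}(\delta i,y),
\]
where
\begin{align*}
\gamma_{R'}(i,y)&=\sum_{Q\in\cF^0_{R'}}\Gamma'_Q\big(H_{R'}(i)-T',\,T_Q-T'-H_Q(k_{R'}(i)y)\big),\\
\kappa_{R'}(i,y)&=\sum_{R_0\subset R\subset R'}\varepsilon_R^{R'}\sum_{\delta\in R(F)\bs R'(F)}\htau_R^{R'}(H_R(\delta i)-T')\,h_{\sigma,R}(\delta iy).
\end{align*}
The sums are finite, by \cite[Lemma 5.1]{A78} and the compact support of $\Gamma'_Q$.

Unfold the sum over $R'(F)\bs I(F)$, and write $i=namk$ with $n\in[N_{R'}]$, $a\in A_{R'}^\infty/A_G^\infty$, $m\in[M_{R'}]^1$ and $k\in K'$. The integrand is independent of $n$ and of $k^S$. Compare $h_{\sigma,R}$ with \eqref{unipker}, using Lemma \ref{unram}(1). This shows that $\kappa_{R'}(i,y)\,di$ is $dn\,da\,dm\,dk$ times the value at $m$ of Arthur's truncated unipotent kernel for $M_{R'}$, with parameter $T'$ and test function $\phi_{R',ky}\otimes\one^S$. The factor $\delta_{R'}(a)$ has cancelled, and the constant in the Iwasawa formula is absorbed by our choice of $dZ$.

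The functions $\phi_{R',ky}$ form a bounded set. So (A3) and (A2) give the absolute convergence of \eqref{unfold}. Since $\fa_Q=\fa_{R'}$ for $Q\in\cF_{R'}^0$, the integral of $\gamma_{R'}$ over $a$ is $w_{R'}^{T,T'}(ky)$. Hence
\begin{equation}\label{std}
\int_{[G]^1}k^T_\fo(x)\,dx=\frac1\iota\sum_{R\supset R_0}J^{M_R,T'}_\unip(\Phi_R^{T,T'}\otimes\one^S).
\end{equation}

The right side is a polynomial in $(T,T')$, of degree at most $\dim\fa_{M_*}^G$ in $T$. Every $f$ has the form $f_S\otimes\one^S$ for large $S$. With Corollary \ref{finite} and Proposition \ref{conv}, this proves Theorem \ref{A}.

The left side of \eqref{std} does not involve $T'$, so we may put $T'=T_0'$. Each summand is then independent of $R_0$. There are $|W^I|$ choices of $R_0$, and $|W^{M_R}|$ of them lie in a given $R$. Averaging over $R_0$ proves Theorem \ref{B}. \qed

\part{The Fine Geometric Expansion}

\section{Weighted Orbital Integrals}

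\subsection{Definition}

Let $M\in\cL_\sigma$ and $Y\in\cN(\fm_\sigma)$. Put $\gamma=\sigma e(Y)$ and $u=\exp Y$. Let $M_\gamma$ be the connected centralizer of $\gamma$ in $M$, which is also that of $u$ in $M_\sigma$. We give $M_\gamma(F_S)$ the measure used in (A4).

Let $\xi\in\operatorname{Lie}(A_M)(F_S)$ be small and in general position, and put
\[
\gamma_\xi=e(\xi)\gamma\in X_M(F_S),\qquad D(\gamma_\xi)=\det(1-\Ad(\sigma e(\xi));\fg/\fm_\sigma)\in F_S^\times .
\]
The deformation takes place in $X_{A_M}$, which is a product of norm-one tori. For $L\in\cL_\sigma$ containing $M$, set
\[
J_L(\gamma_\xi,f_S)=|D(\gamma_\xi)|_S^{1/2}\int_{M_\gamma(F_S)\bs G(F_S)}f_S(x^{-1}\gamma_\xi x)\,v_L(x)\,dx .
\]
With the functions $r$ of (A4), define
\begin{equation}\label{woi}
J_M(\gamma,f_S)=\lim_{\xi\to0}\sum_{L\in\cL_\sigma,\ L\supset M}r_{M_\sigma}^{L_\sigma}(u,\exp\xi)\,J_L(\gamma_\xi,f_S).
\end{equation}
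This definition is local, and it does not involve $K'$, $\beta$ or $\chi$.

\begin{proposition}\label{local}
The integrals $J_L(\gamma_\xi,f_S)$ converge absolutely, the limit \eqref{woi} exists, and
\[
J_M(\gamma,f_S)=\sum_{R\in\cF^I(M_\sigma)}J^{M_R}_{M_\sigma}(u,\Phi_R).
\]
\end{proposition}

\begin{proof}
We first show that, for $L\in\cL_\sigma$, $i\in I(\A)$ and $y\in G(\A)$,
\begin{equation}\label{weights}
v_L(iy)=\sum_{R\in\cF^I(L_\sigma)}v^R_{L_\sigma}(i)\,w_R(k_R(i)y).
\end{equation}
Since $\fa_L=\fa_{L_\sigma}$, we can consider the families
\[
\mathcal H=(-H_{P\cap I}(i))_{P\in\cP(L)},\qquad\mathcal U=(T_0-T_0'-H_P(k_{P\cap I}(i)y))_{P\in\cP(L)} .
\]
The first is positive and orthogonal, because adjacent $P$ meet $I$ in equal or adjacent parabolic subgroups. By \eqref{iwa}, the sum of the two is a translate of $(-H_P(iy))$. So the second is orthogonal, and \eqref{product} applies.

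Let $Q\in\cF(L)$ and $R=Q\cap I$. The points of $\mathcal H$ with $P\subset Q$ are the points $-H_{R''}(i)$ with $R''\in\cP^I(L_\sigma)$ and $R''\subset R$. They lie in a translate of $\fa_{L_\sigma}^R$. So $v_L^Q(\mathcal H)$ equals $v_{L_\sigma}^R(i)$ if $\fa_Q=\fa_R$, and vanishes otherwise. This proves \eqref{weights}.

By \eqref{HC}, the integral in $J_L(\gamma_\xi,f_S)$ equals
\[
\int_{G(F_S)}\beta(y)\int_{M_\gamma(F_S)\bs I(F_S)}f_S\big(y^{-1}\sigma e(\Ad(i^{-1})(\xi+Y))y\big)\,v_L(iy)\,di\,dy .
\]
Insert \eqref{weights}. In the term of $R$, write $i=mnk$, so that $v_{L_\sigma}^R(i)=v_{L_\sigma}^{M_R}(m)$. Put $Y'=\Ad(m^{-1})(\xi+Y)$. The substitution $\Ad(n^{-1})Y'=Y'+Z$ is a bijection $N_R(F_S)\to\fn_R(F_S)$, with $dZ=|\det(\ad\xi;\fn_R)|_S\,dn$. For small $\xi$ we have $\chi(Y')=1$. The integrals over $Z$, $k$ and $y$ therefore produce $\Phi_R(\exp Y')$, and
\[
J_L(\gamma_\xi,f_S)=\sum_{R\in\cF^I(L_\sigma)}c_R(\xi)\,J_{L_\sigma}^{M_R}(\exp(\xi)u,\Phi_R),
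\]
where
\[
c_R(\xi)=|D(\gamma_\xi)|_S^{1/2}\,|\det(\ad\xi;\fn_R)|_S^{-1}\,|D^{M_R}(\exp\xi)|_S^{-1/2}.
\]
The same computation with absolute values, together with (A4), proves absolute convergence.

Put $d=\dim\fii/\fm_\sigma$, an even number. As $\xi\to0$,
\[
|D(\gamma_\xi)|_S\sim|D(\sigma)\jmath^d|_S\,|\det(\ad\xi;\fii/\fm_\sigma)|_S .
\]
The first factor is $1$, by the product formula and the choice of $S_\sigma$. So $c_R(\xi)\to1$. Note that $c_R(\xi)$ does not depend on $L$. By Lemma \ref{para}(3), the sum in \eqref{woi} is
\[
\sum_{R\in\cF^I(M_\sigma)}c_R(\xi)\sum_{L'\in\cL^{M_R}(M_\sigma)}r_{M_\sigma}^{L'}(u,\exp\xi)\,J^{M_R}_{L'}(\exp(\xi)u,\Phi_R).
\]
By (A4), the inner sum tends to $J_{M_\sigma}^{M_R}(u,\Phi_R)$.
\end{proof}

\subsection{Proof of Theorem \ref{C}}

Take $T=T_0$ in Theorem \ref{B}, and expand each term by (A3). The coefficients do not depend on the ambient group $M_R$, so we may interchange the sums:
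\[
J_\fo(f)=\frac1\iota\sum_{L\in\cL^I(I_0)}\frac{|W^L|}{|W^I|}\sum_{Y\in\cN_S(\mathfrak l)}a^L(S,\exp Y)\sum_{R\in\cF^I(L)}J_L^{M_R}(\exp Y,\Phi_R).
\]
By Lemma \ref{para}(3), $L=M_\sigma$ for a unique $M\in\cL_\sigma$. By Proposition \ref{local}, the last sum is $J_M(\sigma e(Y),f_S)$. This is the first formula.

If $I\subset M_*$, then $I=I_0$ has no proper parabolic subgroup. So only $R=I$ occurs in Theorem \ref{B}, and $J^I_\unip(\phi)=\vol([I]^1)\phi(1)$. By \eqref{weights} we have $w_I=v_{M_*}$, which is left $I(\A)$-invariant. Hence $\Phi_I(1)$ is the weighted integral of $f_S$ over $I(F_S)\bs G(F_S)$. By Lemma \ref{unram}(2), it equals the adelic integral. \qed

\begin{remark}\label{gln}
Let $G=\GL_n$. Choose $z\in E$ of norm one which is not an eigenvalue of $\sigma$. Then $\jmath(z+\sigma)(z-\sigma)^{-1}$ is a semisimple matrix over $F$ with the same centralizer as $\sigma$. So $\iota=1$, and each $M_\sigma$ is a product of groups $\Res_{F'/F}\GL_m$. Chaudouard \cite{C3} has computed Arthur's coefficients for these groups in terms of partial Dedekind zeta functions.
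\end{remark}

\begin{remark}
For $G=\SL_2$, the second formula of Theorem \ref{C} gives parts (1) and (2) of \cite[Theorem C]{M}, with a correction to (2). In that case our formula reads
\[
J_\fo(f)=-\vol([M_0]^1)\int_{M_0(\A)\bs G(\A)}f(x^{-1}\sigma x)\big(H_0(x)+H_0(wx)\big)\,dx,
\]
where $w$ represents the nontrivial Weyl element. The formula in \cite{M} integrates over $M_0(\A)^1\bs G(\A)$, although the integrand is $M_0(\A)$-invariant. It also has an extra factor $2$, which comes from adding two mutually exclusive cases in the computation of the weight.
\end{remark}

\section{The Regular Unipotent Term}

\subsection{Statement}

Let $\fo$ be the datum of $\sigma=1$, and put $f^\flat=\phi_{G,1}\otimes\one^S$. Then $f^\flat(\exp Y)=f(e(Y))$ for all nilpotent $Y\in\fg(\A)$. So $k_{P,\fo}$ is the kernel \eqref{unipker} for $f^\flat$, and
\[
J_\fo^T(f)=J^{G,T}_\unip(f^\flat).
\]
By \cite[Theorem 4.2]{A85}, this is a sum of polynomials indexed by the geometric nilpotent orbits. The polynomial attached to an orbit $\mathcal C$ is characterized as being asymptotic to
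\[
\Lambda^T_{\mathcal C}=\int_{[G]^1}F^G(x,T)\sum_{Y\in\mathcal C(F)}f(x^{-1}e(Y)x)\,dx
\]
as $T\to\infty$ in the cones $\min_\alpha\alpha(T)\geq c\|T\|$, $c>0$. We write $J^T_\reg(f)$ for the polynomial of the regular orbit.

Assume now that $G$ is quasi-split. Put $\fn'=[\fn_0,\fn_0]$ and $V=\fn_0/\fn'$, and let $\overline M=M_0/Z_G$. There are finite extensions $F_\alpha/F$, for $\alpha\in\Delta_0$, such that
\[
V\simeq\prod_\alpha\Res_{F_\alpha/F}\mathbb G_a,\qquad\overline M\simeq\prod_\alpha\Res_{F_\alpha/F}\mathbb G_m ,
\]
with $\overline M$ acting by multiplication. We identify $\overline M$ with its open orbit in $V$. Define $\overline f\in C_c^\infty(V(\A))$ by
\[
\overline f(z)=\int_K\int_{\fn'(\A)}f(k^{-1}e(z+Z)k)\,dZ\,dk .
\]
Normalize the measure on $M_0(\A)$ by $dx=\delta_{P_0}(t)^{-1}dn\,dt\,dk$. For $\lambda\in(\fa_0^G)^*_{\mathbb C}$ put
\[
\cZ(f,\lambda)=\frac{\vol([M_0]^1)}{\vol([\overline M]^1)}\sum_\kappa\int_{\overline M(\A)}\overline f(t)\,\kappa(t)\,|\det(t;V)|\,e^{\lambda(H_0(t))}\,dt .
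\]
Here $\kappa$ runs over the characters of $[\overline M]$ that are trivial on the image of $M_0(\A)$. Only finitely many contribute, because the quotient by that image is compact and the image of $M_0(F_\infty)$ is open in $\overline M(F_\infty)$. Each term is a Tate integral. It converges when $\operatorname{Re}\lambda$ is a positive combination of all the simple roots, and it continues meromorphically. Finally, $\vartheta$ and $\widehat\vartheta$ are Arthur's polynomials, characterized by
\[
\vartheta(\lambda)^{-1}=\int_{\fa_0^G}\htau_0(H)e^{-\lambda(H)}\,dH,\qquad\widehat\vartheta(\lambda)^{-1}=\int_{\fa_0^G}\tau_0(H)e^{-\lambda(H)}\,dH .
\]

\subsection{Proof of Theorem \ref{D}}

Let $\kappa_P(x)$ be the sum of $f(x^{-1}\gamma x)$ over the regular unipotent $\gamma\in X_P(F)$. Where $i_{1,2}=1$, Lemma \ref{support} gives $\kappa_P=\kappa_{P_1}$ for $P_1\subset P\subset P_2$. So only $P_1=P_2=G$ survives in \eqref{split}, and $\kappa^T=F^G(\cdot,T)\kappa_G$ for large $T$.

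A regular nilpotent element lies in a unique Borel subalgebra. Also, $\sum_{P\supset P_0}\varepsilon_P^G\htau_P$ is the characteristic function $\epsilon$ of the cone where $\varpi\le0$ for all $\varpi\in\widehat\Delta_0$. Therefore
\[
\Lambda^T_\reg=\int_{P_0(F)\bs G(\A)^1}\epsilon(H_0(x)-T)\sum_{\substack{Y\in\fn_0(F)\\ \text{regular}}}f(x^{-1}e(Y)x)\,dx .
\]
The regular elements of $\fn_0$ form the preimage of $\overline M\subset V$, and $N_0$ acts transitively on each fibre \cite{K}. Integrating over $[N_0]$ and $K$ gives
\[
\Lambda^T_\reg=\int_{\fa_0^G}\epsilon(H-T)g(H)\,dH,\qquad
g(H)=|\det(a_H;V)|^{-1}\int_{[M_0]^1}\sum_{z\in\overline M(F)}\overline f(a_H^{-1}t^{-1}z)\,dt,
\]
where $a_H\in A_0^\infty$ has height $H$. By Fourier inversion on the compact quotient of $[\overline M]$ by the image of $M_0(\A)$,
\[
\int_{\fa_0^G}g(H)e^{-\lambda(H)}\,dH=\cZ(f,\lambda).
\]

Use the coordinates $u_\alpha=\alpha(H)$. In one variable, put $d=[F_\alpha:F]$ and let $t$ be an idele of norm one in a compact set. Poisson summation gives, for $\phi\in C_c^\infty(\A_{F_\alpha})$,
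\[
e^{-du}\sum_{z\in F_\alpha^\times}\phi(a_u^{-1}t^{-1}z)=\widehat\phi(0)-e^{-du}\phi(0)+\sum_{z\in F_\alpha^\times}\widehat\phi(a_utz).
\]
The left side vanishes for $u\ll0$. So its derivative in $u$ is $O(e^{-|u|})$, uniformly for $\phi$ in a bounded set. Apply this to one variable at a time. We find that $g$ vanishes when some $u_\alpha\ll0$, and that $\prod_\alpha\partial_{u_\alpha}g$ decays exponentially. Hence $g=\tau_0*\nu$, where $\nu$ is a constant multiple of this derivative. It follows that
\[
\widehat\vartheta(\lambda)\cZ(f,\lambda)=\int\nu(U)e^{-\lambda(U)}\,dU,
\]
which is holomorphic near $0$, and that
\[
\Lambda_\reg^T=\int\nu(U)\,\rho(T-U)\,dU,\qquad\rho(U)=\int\tau_0(H)\,\epsilon(H-U)\,dH .
\]

For dominant $U$, the number $\rho(U)$ is the volume of the part of the convex hull of $W^GU$ that lies in the positive chamber. It therefore equals the polynomial
\[
\pi(U)=\frac1{|W^G|}\lim_{\lambda\to0}\sum_{s\in W^G}\frac{e^{(s\lambda)(U)}}{\vartheta(s\lambda)}
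\]
\cite[\S6]{A81}. Both $\rho$ and $\pi$ grow polynomially. In our cones, $T-U$ is dominant unless $\|U\|\gg\|T\|$. So $\Lambda^T_\reg-\int\nu(U)\pi(T-U)\,dU$ tends to $0$, and the last integral is $J^T_\reg(f)$.

The sum defining $\pi$ is holomorphic in $\lambda$. By Cauchy's formula and the exponential decay of $\nu$, we may interchange the limit with the integral over $U$. This gives Theorem \ref{D}. \qed

\begin{remark}
For $\SL_2$ we have $\widehat\vartheta=\vartheta$, and the $\kappa$ are the quadratic Hecke characters. Theorem \ref{D} says that $J_\reg^{0}(f)$ is the constant term of $\cZ(f,\lambda)$ at $\lambda=0$. The zero orbit adds $\vol([G]^1)f(1)$. Up to the normalization of measures, this is \cite[Theorem C(3)]{M}.
\end{remark}

\begin{remark}
Every test function on $G(\A)$ agrees with some $f^\flat$ on the unipotent set. So evaluating the remaining unipotent terms on $X$ is equivalent to evaluating them in Arthur's trace formula. For the same reason, when $I$ is quasi-split, Theorem \ref{D} computes the regular part of each term in Theorem \ref{B}.
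\end{remark}

\end{document}
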